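\documentclass[12pt,oneside]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}
\usepackage[colorlinks=true,citecolor=red,linkcolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}[lemma]{Proposition}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb{R}}
\newcommand{\dd}{\,\mathrm{d}}

\title[Extremals for an inequality of Adimurthi--Druet type]{Extremal functions for a sharp inequality of Adimurthi--Druet type: a short proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short, self-contained proof of the theorems of de Oliveira and do \'O on the Adimurthi--Druet inequality in fractional dimensions on the entire space. Their main result, the existence of maximizers at the critical exponent, was obtained by blow-up analysis. We exclude concentration without computing the concentration level: deleting an interval from a concentrating function, in the logarithmic variable, produces a better competitor. The proof covers every $p>1$ and every weight exponent $\theta>-1$.
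\end{abstract}

\maketitle

\section{Introduction}

Let $\Omega\subset\R^N$ be a bounded domain. By the work of Trudinger \cite{Tr} and Moser \cite{Mo}, the integral $\int_\Omega \exp(\mu|u|^{N/(N-1)})\dd x$ is bounded on the set of $u\in W^{1,N}_0(\Omega)$ with $\|\nabla u\|_N\le1$ exactly when $\mu\le N\omega_{N-1}^{1/(N-1)}$, where $\omega_{N-1}$ is the area of the unit sphere. Carleson and Chang \cite{CC} showed that on a ball the critical supremum is attained. Ruf \cite{Ru} and Li and Ruf \cite{LR} treated the entire space. Adimurthi and Druet \cite{AD} strengthened the planar inequality by placing a lower order norm in the exponent, and versions of their result on $\R^N$ are due to Nguyen \cite{Ng1} and to Lu and Zhu \cite{LZ}.

For radial functions the dimension can be treated as a real parameter \cite{CFM,OO1}. Put $\mathrm{d}\lambda_\theta=\omega_\theta r^\theta\dd r$ on $(0,\infty)$ and $L^p_\theta=L^p(\mathrm{d}\lambda_\theta)$, where $\omega_\theta>0$ is a normalizing constant whose value will play no role. Throughout the paper
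\[
p>1,\qquad q=\frac p{p-1},\qquad \alpha=p-1,\qquad \theta>-1,\qquad \mu_{\alpha,\theta}=(\theta+1)\omega_\alpha^{1/\alpha}.
\]
Let $X^{1,p}_\infty(\alpha,\theta)$ be the Banach space of locally absolutely continuous functions on $(0,\infty)$ that tend to zero at infinity and have finite norm
$\|u\|=(\|u'\|^p_{L^p_\alpha}+\|u\|^p_{L^p_\theta})^{1/p}$.
With $k_0=\lceil p-1\rceil$ and $\varphi_p(x)=\sum_{j\ge k_0}x^j/j!$, consider
\[
AD(\eta,\mu,\alpha,\theta)=\sup_{\|u\|=1}\int_0^\infty
\varphi_p\Big(\mu\big(1+\eta\|u\|^p_{L^p_\theta}\big)^{\frac1{p-1}}|u|^{q}\Big)\dd\lambda_\theta .
\]
The four theorems below were proved by de Oliveira and do \'O \cite{OO} for $p\ge2$ and $\theta\ge0$, with the further hypothesis $\theta\ge\alpha$ in the two existence theorems. The first gives the sharp range of $\eta$.

\begin{theorem}\label{T1}
The following hold.
\begin{itemize}
\item[$(1)$] If $0\le\eta<1$ and $0<\mu\le\mu_{\alpha,\theta}$, then $AD(\eta,\mu,\alpha,\theta)$ is finite.
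\item[$(2)$] $AD(1,\mu_{\alpha,\theta},\alpha,\theta)$ is infinite.
\end{itemize}
\end{theorem}

For $\eta=0$, this theorem and the next go back to Abreu and Fernandes \cite{AF}; see also \cite{OO2}.

\begin{theorem}[Subcritical case]\label{T2}
Let $0\le\eta<1$ and $0<\mu<\mu_{\alpha,\theta}$. A maximizer for $AD(\eta,\mu,\alpha,\theta)$ exists if $p\ne2$. It also exists if $p=2$ and
\[
\mu>\frac{2(1+2\eta)}{(1+\eta)^2B_{2,\theta}},\qquad\text{where}\quad
B_{2,\theta}=\sup_{0\ne u\in X^{1,2}_\infty(1,\theta)}\frac{\|u\|^4_{L^4_\theta}}{\|u'\|^2_{L^2_1}\|u\|^2_{L^2_\theta}} .
\]
\end{theorem}

The main result of \cite{OO}, whose proof takes up most of that paper, concerns the endpoint.

\begin{theorem}[Critical case]\label{T3}
There is $\eta_0\in(0,1)$, depending only on $p$, such that $AD(\eta,\mu_{\alpha,\theta},\alpha,\theta)$ has a maximizer whenever $0\le\eta<\eta_0$.
\end{theorem}

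When $p=2$, some lower bound on $\mu$ is needed, as Ishiwata \cite{Is} discovered in the plane.

\begin{theorem}\label{T4}
Let $p=2$. There is $\mu_0>0$ such that $AD(\eta,\mu,1,\theta)$ has no maximizer when $0\le\eta<1$ and $0<\mu<\mu_0$.
\end{theorem}

The proof of Theorem~\ref{T3} in \cite{OO} follows the scheme of Carleson and Chang: find the highest level that a concentrating sequence can reach, and then exceed it. The level comes from blow-up analysis of subcritical maximizers and involves a Green function. It is exceeded by gluing that Green function to an explicit bubble. The closest simplifications known to us keep this scheme. For $\eta=0$ on $\R^N$, Nguyen \cite{Ng2} avoids blow-up analysis, but still computes the level from the Green function and a sharp lemma of \cite{CC}. For Moser's problem on the half-line, solved for real $p$ by Hudson and Leckband \cite{HL}, Li and Sun \cite{LS} pass to a dual problem by monotone transport, evaluate the level on an explicit family, and perturb the best member of the family.

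Our argument does not need the value of the level. In the logarithmic variable, a concentrating function has a peak at a distant point $T$. We delete the interval $(L,T-L)$, join the remaining pieces, and renormalize. By H\"older's inequality, the contribution of the peak does not decrease. The part of the new function to the left of $L$ contributes at least a negative power of $L$, while all errors are exponentially small in $L$. So the supremum lies strictly above the concentration level (Proposition~\ref{gap}). It is enough to do this for $\eta=0$, since small $\eta>0$ then follows by scaling. No Euler--Lagrange equation, rearrangement, Green function or bubble appears, and no Trudinger--Moser inequality is quoted.

We are not aware of an earlier use of this deletion, although a gain from the region away from the peak is also what makes the test functions of \cite{LR,OO} work. The other ingredients are adaptations of known ideas. The change of variables is Moser's, and Lemma~\ref{envelope} is a pointwise form of the level set argument of Moser \cite{Mo} and Adams \cite{Ad}. The scaling inequality \eqref{scaling} comes from \cite{CST,LLZ,OO2}. Proposition~\ref{lower} is Ishiwata's argument \cite{Is}. Its form for $\eta>0$, the treatment of $\eta$ in Section~\ref{S3}, and the rescaling at the end of Lemma~\ref{compact} follow \cite{Ng1,OO}.

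Section~\ref{S2} reduces the problem to the real line and gives the pointwise estimates. Theorem~\ref{T1} is proved in Section~\ref{S3}, Theorems~\ref{T2} and~\ref{T3} in Section~\ref{S4}, and Theorem~\ref{T4} in Section~\ref{S5}.

\section{Notation and preliminary estimates}\label{S2}

The letters $c,C$ denote positive constants that depend only on $p$, unless stated otherwise, and may change from line to line. We write $\varphi=\varphi_p$. Let $\kappa=\mu_{\alpha,\theta}^{p-1}$ and substitute
\[
\frac{\omega_\theta}{\theta+1}\,r^{\theta+1}=\kappa e^{-t},\qquad w(t)=\kappa^{1/p}u(r),\qquad t\in\R .
\]
Then $\mathrm{d}\lambda_\theta$ becomes $\kappa e^{-t}\dd t$, we have $|w|^q=\mu_{\alpha,\theta}|u|^q$, and
\[
\|u'\|^p_{L^p_\alpha}=E(w):=\int_\R|w'|^p\dd t,\qquad
\|u\|^p_{L^p_\theta}=M(w):=\int_\R|w|^pe^{-t}\dd t .
\]
Let $H$ be the space of locally absolutely continuous functions on $\R$ for which $\|w\|^p=E(w)+M(w)$ is finite. By \eqref{radial} below, such functions tend to zero at $-\infty$, so $H$ is exactly the image of $X^{1,p}_\infty(\alpha,\theta)$. With $b=(\mu/\mu_{\alpha,\theta})^{p-1}$, define
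\[
F(w)=\int_\R\varphi(|w|^q)e^{-t}\dd t,\qquad
J_{\eta,b}(w)=F\Big(\big[b(1+\eta M(w))\big]^{1/p}w\Big).
\]
Then
\[
AD(\eta,\mu,\alpha,\theta)=\kappa A(\eta,b),\qquad\text{where}\quad A(\eta,b)=\sup_{\|w\|=1}J_{\eta,b}(w),
\]
and the maximizers of the two problems correspond. The critical case is $b=1$. For $p=2$ we also have
\begin{equation}\label{B}
\mu B_{2,\theta}=bB,\qquad\text{where}\quad B=\sup_{0\ne w\in H}\frac{\int_\R w^4e^{-t}\dd t}{E(w)M(w)} .
\end{equation}

The translation $w\mapsto w(\cdot+h)$ preserves $E$. It multiplies $M$, $F$, and every other integral of the form $\int_\R f(w)e^{-t}\dd t$ by $e^h$. In particular, a nonzero $w\in H$ has a translate with any prescribed positive value of $M$.

\begin{lemma}\label{pointwise}
For $w\in H$ and $t\ge0$ let $N(t)=\int_{-\infty}^0|w|^pe^{-s}\dd s+\int_{-\infty}^t|w'|^p\dd s$. Then
\begin{align}
|w(t)|^p&\le p\,e^{t/q}\|w\|^p &&(t\in\R),\label{radial}\\
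|w(t)|^q&\le (t+3)N(t)^{q-1} &&(t\ge0).\label{growth}
\end{align}
Moreover, for every $R\in\R$ there is $C_R$ such that
\begin{equation}\label{left}
\int_{-\infty}^R\varphi(|w|^q)e^{-t}\dd t\le C_RM(w)\qquad\text{whenever }\|w\|\le1 .
\end{equation}
\end{lemma}

\begin{proof}
Since $M(w)<\infty$, we have $\liminf_{s\to-\infty}|w(s)|=0$. Therefore
\[
|w(t)|^p\le p\int_{-\infty}^t|w|^{p-1}|w'|\dd s
\le p\,e^{t/q}\Big(\int_{-\infty}^t|w|^pe^{-s}\dd s\Big)^{1/q}\Big(\int_{-\infty}^t|w'|^p\dd s\Big)^{1/p}.
\]
This gives \eqref{radial}, and also $|w(0)|^p\le pN(0)\le3^{p-1}N(0)$. For $t\ge0$, H\"older's inequality for integrals and then for sums yields
\[
|w(t)|\le3^{1/q}N(0)^{1/p}+t^{1/q}\big(N(t)-N(0)\big)^{1/p}\le(t+3)^{1/q}N(t)^{1/p},
\]
which is \eqref{growth}. Finally, \eqref{left} follows from \eqref{radial}, because $qk_0\ge p$ and so $\varphi(|x|^q)/|x|^p$ is bounded on bounded sets.
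\end{proof}

The next lemma says that on $[0,\infty)$ the integrand of $F$ decays exponentially away from the origin and one other point.

\begin{lemma}\label{envelope}
If $\|w\|\le1$, there is $T\ge0$ such that
\begin{equation}\label{env}
e^{|w(t)|^q-t}\le e^3\big(e^{-ct}+e^{-c|t-T|}\big)\qquad\text{for all }t\ge0 .
\end{equation}
\end{lemma}

\begin{proof}
Put $D(t)=t+3-|w(t)|^q$, which is nonnegative by \eqref{growth}. Let $Z=\{t\ge0:D(t)\le\delta t\}$, with $\delta=\delta(p)>0$ to be chosen. We claim that
\begin{equation}\label{twopoint}
|t-s|\le C\big(D(s)+D(t)\big)\qquad\text{for } s,t\in Z .
\end{equation}
Suppose $s<t$ and let $\varepsilon=1-N(s)$, so that $\int_s^\infty|w'|^p\le\varepsilon\le1$. By \eqref{growth},
\[
D(s)\ge(s+3)\big(1-(1-\varepsilon)^{q-1}\big)\ge\min\{1,q-1\}\,(s+3)\varepsilon .
\]
Thus $(s+3)\varepsilon\le CD(s)$ and $\varepsilon\le C\delta$. We have $|w(t)|\le x+y$, where $x=|w(s)|\le(s+3)^{1/q}$ and $y=\varepsilon^{1/p}(t-s)^{1/q}$. Since $(x+y)^q-x^q\le C(x^{q-1}y+y^q)$,
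\[
|w(t)|^q-|w(s)|^q\le CD(s)^{1/p}(t-s)^{1/q}+C\delta^{q-1}(t-s)\le CD(s)+\frac{t-s}2,
\]
by Young's inequality, once $\delta$ is small. The left side equals $t-s+D(s)-D(t)$, and \eqref{twopoint} follows.

If $Z$ is empty, take $T=0$. Otherwise $Z$ is closed and, by \eqref{twopoint}, the sublevel sets of $D$ in $Z$ are bounded. Let $T$ minimize $D$ on $Z$. Then $|t-T|\le2CD(t)$ on $Z$, while $D(t)>\delta t$ off $Z$. Hence $D(t)\ge c\min\{t,|t-T|\}$ for all $t\ge0$, which proves \eqref{env}.
\end{proof}

\section{The sharp inequality of Adimurthi--Druet type}\label{S3}

We prove Theorem~\ref{T1} in two steps.

\smallskip
\noindent\textbf{Step 1: Boundedness.}
For $0<m\le1$ let
\[
\Sigma(m)=\sup\{F(w):\|w\|\le1,\ M(w)\le m\},\qquad S=\Sigma(1)=A(0,1).
\]
The function $\Sigma$ is nondecreasing, and $S<\infty$ by \eqref{left} with $R=0$ and \eqref{env}. Let $0\ne v\in H$ with $E(v)<1$. The translate of $v$ for which $M$ equals $1-E(v)$ has norm one. Hence
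\begin{equation}\label{scaling}
F(v)\le\frac{M(v)}{1-E(v)}\,\Sigma\big(1-E(v)\big)\le S\,\frac{M(v)}{1-E(v)} .
\end{equation}
Now let $\|w\|=1$, $m=M(w)$, $0\le\eta<1$ and $v=(1+\eta m)^{1/p}w$. Then $1-E(v)=m(1-\eta+\eta m)$ lies between $(1-\eta)M(v)$ and $m$. For $0<b\le1$, \eqref{scaling} gives
\begin{equation}\label{eta}
J_{\eta,b}(w)\le F(v)\le\frac{\Sigma(M(w))}{1-\eta}\le\frac S{1-\eta}.
\end{equation}
This proves $(1)$.

\smallskip
\noindent\textbf{Step 2: Sharpness.}
Fix $h\in\R$ and take the translated Moser functions $v_n(t)=n^{-1/p}\min\{(t+h)_+,n\}$. They satisfy $E(v_n)=1$ and $m_n:=M(v_n)\le e^h\Gamma(p+1)/n$. Therefore
\[
J_{1,1}\Big(\frac{v_n}{\|v_n\|}\Big)=F(\sigma_n^{1/p}v_n),\qquad
\sigma_n=\frac{1+2m_n}{(1+m_n)^2}=1-O(n^{-2}).
\]
Since $v_n^q=n$ on $(n-h,\infty)$, we get $A(1,1)\ge e^{h-n}\varphi(n\sigma_n^{q-1})\to e^h$. As $h$ is arbitrary, $(2)$ follows. \qed

\section{Existence of extremal functions}\label{S4}

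From now on $0\le\eta<1$ and $0<b\le1$. Let $\nu=1/(p-1)!$ if $p$ is an integer, and $\nu=0$ otherwise. Separating the term of $\varphi$ of degree $p-1$, when there is one, we write
\[
F=\nu M+G,\qquad G(w)=\int_\R\Phi(|w|^q)e^{-t}\dd t,\qquad \Phi(x)=\sum_{j>p-1}\frac{x^j}{j!}.
\]
We begin with a lower bound for the supremum.

\begin{proposition}\label{lower}
We have $A(\eta,b)\ge\nu b(1+\eta)$. The inequality is strict if $p\ne2$, and also if $p=2$ and $bB>2(1+2\eta)/(1+\eta)^2$.
\end{proposition}

\begin{proof}
If $\nu=0$ this is clear, so let $p$ be an integer. By multiplication and translation, any nonzero $w\in H$ can be normalized so that $E(w)=M(w)=1$. This does not change the quotient in \eqref{B}. For $0<\varepsilon<1$, the translate of $\varepsilon^{1/p}w$ with $M=1-\varepsilon$ has norm one. Put $\lambda=b(1+\eta-\eta\varepsilon)$ and keep two terms of $\varphi$. As $\varepsilon\to0$,
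\begin{align*}
A(\eta,b)&\ge\frac{1-\varepsilon}{\varepsilon}F\big((\lambda\varepsilon)^{1/p}w\big)
\ge(1-\varepsilon)\Big(\nu\lambda+\frac{\lambda^q\varepsilon^{q-1}}{p!}\int_\R|w|^{pq}e^{-t}\dd t\Big)\\
&\ge\nu b(1+\eta)-\nu b(1+2\eta)\varepsilon+(1+o(1))\frac{b^q(1+\eta)^q}{p!}\,\varepsilon^{q-1}\int_\R|w|^{pq}e^{-t}\dd t .
\end{align*}
The first assertion follows. If $p>2$, then $q-1<1$, and the last term outweighs the negative one. If $p=2$, it does so provided that $b\int_\R w^4e^{-t}\dd t>2(1+2\eta)/(1+\eta)^2$, which the hypothesis on $B$ allows us to arrange.
\end{proof}

One compactness lemma serves for both existence theorems.

\begin{lemma}\label{compact}
Suppose that $A(\eta,b)>\nu b(1+\eta)$. Let $(w_n)$ be a maximizing sequence with $\|w_n\|=1$ and $M(w_n)\to m$. If $b<1$ or $m>0$, then $A(\eta,b)$ is attained.
\end{lemma}

\begin{proof}
By \eqref{radial}, the bound $E(w_n)\le1$ and the Arzel\`a--Ascoli theorem, we may assume that $w_n\to w$ locally uniformly and $w_n'\rightharpoonup w'$ in $L^p(\R)$. Then $M(w)\le m$ and $E(w)\le1-m$. Put
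\[
v_n=[b(1+\eta M(w_n))]^{1/p}w_n,\qquad\lambda=b(1+\eta m).
\]
We have $E(v_n)\to\lambda(1-m)\le b(1-m^2)<1$. Since $|v_n(t)|\le C+E(v_n)^{1/p}t^{1/q}$ for $t\ge0$, there are $\sigma<1$ and $C'$ such that $|v_n(t)|^q\le\sigma t+C'$ for all $t\ge0$ and all large $n$. So dominated convergence applies to the part of $G(v_n)$ over any half-line $(-R,\infty)$. The part over $(-\infty,-R)$ tends to zero as $R\to\infty$, uniformly in $n$. This follows from \eqref{radial}, the bound $M(v_n)\le2$, and $\Phi(|x|^q)=o(|x|^p)$ as $x\to0$. Consequently
\[
A(\eta,b)=\nu\lambda m+G(\lambda^{1/p}w).
\]
As $\nu\lambda m\le\nu b(1+\eta)$, the hypothesis forces $w\ne0$. Let $\bar w$ be the translate of $w$ with $M(\bar w)=m$. Then $\|\bar w\|\le1$ and
\[
J_{\eta,b}\Big(\frac{\bar w}{\|\bar w\|}\Big)\ge J_{\eta,b}(\bar w)
=\nu\lambda m+\frac m{M(w)}\,G(\lambda^{1/p}w)\ge A(\eta,b).
\]
Thus $\bar w/\|\bar w\|$ is a maximizer.
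\end{proof}

\subsection{Proof of Theorem~\ref{T2}: the subcritical case}
Here $b<1$. By \eqref{B}, the hypotheses of the theorem give the strict inequality in Proposition~\ref{lower}. Lemma~\ref{compact} therefore applies to a subsequence of any maximizing sequence. \qed

\subsection{Proof of Theorem~\ref{T3}: the critical case}
When $b=1$ we must exclude $m=0$ in Lemma~\ref{compact}. Define the concentration level
\[
K=\lim_{m\to0^+}\Sigma(m).
\]

\begin{proposition}\label{gap}
$K<S$.
\end{proposition}

\begin{proof}
Since $S>0$, we may assume that $K>0$. Choose nonzero $w_n\ge0$ with $\|w_n\|\le1$, $M(w_n)\to0$ and $F(w_n)\to K$, and let $T_n$ be given by Lemma~\ref{envelope}. Let $L$ be a large number, to be fixed at the end. Note that $K$ and $S$ depend only on $p$, and that $c,C$ will not depend on $L$ or $n$.

\smallskip
\noindent\textbf{Step 1: Locating the peak.}
By \eqref{left}, each half-line $(-\infty,R)$ contributes $o(1)$ to $F(w_n)$. By \eqref{env}, the set $\{t>L:|t-T_n|>L\}$ contributes at most $Ce^{-cL}$. If $(T_n)$ had a bounded subsequence, we would get $K\le Ce^{-cL}$ for every $L$, which is false. So $T_n\to\infty$. Given $L$, we can therefore pick one term $w=w_n$ such that $T=T_n>2L$ and
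\begin{equation}\label{window}
\int_{T-L}^{T+L}e^{w^q-t}\dd t\ge K-Ce^{-cL}.
\end{equation}

\smallskip
\noindent\textbf{Step 2: Deleting an interval.}
The interval $(L,T-L)$ has length $\ell=T-2L$ and carries the energy $\varepsilon=\int_L^{T-L}|w'|^p\dd t<1$. Define a nonnegative $v\in H$ by
\[
(1-\varepsilon)^{1/p}\,v(t)=
\begin{cases}
w(t),&t\le L,\\[2pt]
w(L)+\displaystyle\int_{T-L}^{t+\ell}|w'|\dd s,&t\ge L.
\end{cases}
\]
For $t\ge L$, H\"older's inequality for integrals and then for sums gives
\[
w(t+\ell)\le(1-\varepsilon)^{1/p}v(t)+\varepsilon^{1/p}\ell^{1/q}\le\big(v(t)^q+\ell\big)^{1/q}.
\]
In other words, $v(t)^q-t\ge w(t+\ell)^q-(t+\ell)$. By \eqref{window},
\begin{equation}\label{peak}
\int_L^{3L}e^{v^q-t}\dd t\ge K-Ce^{-cL}.
\end{equation}
With $m_L=\int_{-\infty}^Lv^pe^{-t}\dd t$, we also have
\begin{equation}\label{budget}
E(v)+m_L\le\frac{E(w)-\varepsilon+M(w)}{1-\varepsilon}\le1 .
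\end{equation}
Hence \eqref{growth} gives $v(t)^q\le t+3$ for $t\ge0$. So for $t\ge L$, both $v^p$ and $e^{v^q}-\varphi(v^q)$ are at most $C(t+3)^{p-1}$. It follows from this and \eqref{peak} that
\begin{equation}\label{errors}
M(v)\le m_L+Ce^{-L/2},\qquad
\int_L^{3L}\varphi(v^q)e^{-t}\dd t\ge K-Ce^{-cL}.
\end{equation}

\smallskip
\noindent\textbf{Step 3: The gain.}
Let $h=\ln(4L/K)$. For large $L$ we have $0<h<L-2$, and the integral in \eqref{peak} is at least $K/2$. Some $\tau\in[L,3L]$ therefore satisfies $v(\tau)^q\ge\tau-h$. Since $E(v)\le1$, for $t\in[h+1,h+2]$ we obtain
\[
v(t)\ge v(\tau)-(\tau-t)^{1/q}\ge(\tau-h)^{1/q}-(\tau-h-1)^{1/q}\ge\frac1q\,(3L)^{-1/p}.
\]
On the same interval $e^{-t}\ge c/L$. Using $\varphi(x)\ge x^{k_0}/k_0!$, we get
\begin{equation}\label{gain}
m_L\ge cL^{-2},\qquad
\int_{-\infty}^L\varphi(v^q)e^{-t}\dd t\ge cL^{-1-k_0/(p-1)} .
\end{equation}

By \eqref{budget}, $1-E(v)\ge m_L>0$. Thus \eqref{scaling}, \eqref{errors} and \eqref{gain} give
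\[
K-Ce^{-cL}+cL^{-1-k_0/(p-1)}\le F(v)\le S\,\frac{M(v)}{m_L}\le S+CL^2e^{-L/2}.
\]
For $L$ large, the power of $L$ on the left exceeds the sum of the two exponential errors. Hence $K<S$.
\end{proof}

We can now prove Theorem~\ref{T3}. Fix $\eta_0\in(0,1)$ with $\eta_0\le1-K/S$, and let $0\le\eta<\eta_0$. Take a maximizing sequence for $A(\eta,1)$ with $M(w_n)\to m$. If $m=0$, then \eqref{eta} gives
\[
S=A(0,1)\le A(\eta,1)\le\frac K{1-\eta}<S,
\]
which is impossible. So $m>0$.

It remains to check that $A(\eta,1)>\nu(1+\eta)$. For $p\ne2$ this is Proposition~\ref{lower}. For $p=2$, the function $w=(1+e^{-t})^{-2}$ has $E(w)=1/5$, $M(w)=1/3$ and $\int_\R w^4e^{-t}\dd t=1/7$. Thus
\[
B\ge\frac{15}7>2\ge\frac{2(1+2\eta)}{(1+\eta)^2},
\]
and Proposition~\ref{lower} applies again. Lemma~\ref{compact} now provides a maximizer. \qed

\section{Proof of Theorem~\ref{T4}: absence of maximizers}\label{S5}

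Let $p=2$, so that $\nu=1$ and $\Phi(x)=e^x-1-x$. Proposition~\ref{lower} gives $A(\eta,b)\ge b(1+\eta)$, and in particular $S\ge1$. Suppose that $b\le1/(8S)$. Let $\|w\|=1$, and write
\[
E=E(w)>0,\qquad m=M(w)=1-E,\qquad\lambda=b(1+\eta m)\le\frac1{4S}.
\]
Applying \eqref{scaling} to $v=w/\sqrt{2E}$, we find $G(v)\le F(v)\le Sm/E$. Since $2\lambda E\le1$, and $\Phi(\sigma x)\le\sigma^2\Phi(x)$ for $0\le\sigma\le1$ and $x\ge0$,
\[
G(\sqrt\lambda\,w)\le(2\lambda E)^2G(v)\le4S\lambda^2Em\le\lambda Em .
\]
Therefore
\[
J_{\eta,b}(w)=\lambda m+G(\sqrt\lambda\,w)\le\lambda(1-E^2)<b(1+\eta)\le A(\eta,b).
\]
So no $w$ is a maximizer, and the theorem holds with $\mu_0=\mu_{1,\theta}/(8S)$. \qed

\end{document}
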